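# Painlevé VI as a Zhukovsky–Volterra gyrostat: a proof by vector algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin, Olshanetsky and Zotov showed that the general Painlevé VI equation is equivalent to a non-autonomous Zhukovsky–Volterra gyrostat. Their proof uses two elliptic Lax pairs and a Hecke modification between them. We prove the theorem, with the same explicit change of variables and for all parameter values, from the vector triple product and the heat equation. The same computation gives the Poisson property and the autonomous case. We also invert the change of variables and determine all exceptional solutions.

## 1. Introduction

The sixth Painlevé equation (PVI) is

$$
\begin{aligned}
X_{tt}={}&\frac12\Big(\frac1X+\frac1{X-1}+\frac1{X-t}\Big)X_t^2-\Big(\frac1t+\frac1{t-1}+\frac1{X-t}\Big)X_t\\
&+\frac{X(X-1)(X-t)}{t^2(t-1)^2}\Big(\alpha+\frac{\beta t}{X^2}+\frac{\gamma(t-1)}{(X-1)^2}+\frac{\delta t(t-1)}{(X-t)^2}\Big).
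\end{aligned}
$$

The main theorem of [1] states that PVI is equivalent to a gyrostat equation $dS/d\tau=S\times(JS+b)$ on a quadric $S\cdot S=\mathrm{const}$ in $\mathbb C^3$.

**Previous work.** The proof in [1] starts from the Painlevé–Manin elliptic form of PVI [2] and has three further ingredients:

1. Zotov's elliptic Lax pair for that equation [3].
2. A second elliptic Lax pair, for the gyrostat.
3. A singular gauge transformation between them [4], evaluated using Riemann's theta identities and formulas relating the moduli $\tau$ and $2\tau$.

The later accounts known to us [5, §8], [6], [7] also rest on this gauge equivalence. Mostovskii and Zotov [7] write the autonomous change of variables compactly. They point out that its Poisson property was not verified in [1], and they prove a relativistic generalization.

**What is new.** We start from the same elliptic form of PVI and replace all three ingredients by one identity, (4) below. Its proof uses no Lax pair, spectral parameter, gauge transformation or addition theorem.

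The method is to read the formulas of [1] as $S=pn+\lambda n'$, where $n(z)$ is a curve of null vectors. This is the classical analogue of realizing $\mathfrak{sl}_2$ by first-order differential operators. That device relates autonomous quantum tops to the Lamé and Heun operators; see Sklyanin–Takebe [8] and Turbiner [9]. The time-dependent case works because $n$ obeys a first-order transport equation in $\tau$ (Lemma 2).

Theorem 1 is the theorem of [1], with its constant factors made explicit. Theorem 2 is a global supplement not contained in [1]. The separate results of [1] on Lax pairs, the reflection equation and spin chains are not treated here.

## 2. Notation and statements

### Classical facts

Let $\Lambda=\mathbb Z+\tau\mathbb Z$, and let $\wp$ be its Weierstrass function. Put

$$
(\omega_0,\omega_1,\omega_2,\omega_3)=\Big(0,\frac12,\frac\tau2,\frac{1+\tau}2\Big),\qquad e_j=\wp(\omega_j),\qquad J=\operatorname{diag}(e_1,e_2,e_3).
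$$

Throughout, $a\in\{0,1,2,3\}$ and $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Set $\varepsilon_{aj}=1$ if $a\in\{0,j\}$, and $\varepsilon_{aj}=-1$ otherwise. A prime means $\partial_z$, and $D=2\pi i\,\partial_\tau$ at fixed $z$. Dot and cross products are complex bilinear.

Let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions, with $\theta_1$ vanishing on $\Lambda$. Write $(\Theta_1,\Theta_2,\Theta_3)=(\theta_2,\theta_4,\theta_3)$ and

$$
\rho_j=\frac{\Theta_j(0)}{\theta_1'(0)},\qquad \varphi_j(z)=\frac{\Theta_j(z)}{\rho_j\,\theta_1(z)},\qquad E=\frac{\theta_1'}{\theta_1}.
$$

We use four textbook facts [10, Chs. 20–21].

**(F1)** The function $\varphi_j=z^{-1}-\frac12e_jz+O(z^3)$ is odd, and
$$\varphi_j^2=\wp-e_j,\qquad \varphi_j'=-\varphi_k\varphi_l,\qquad \varphi_j(z+2\omega_a)=\varepsilon_{aj}\varphi_j(z).$$
Since $e_1+e_2+e_3=0$, it follows that $\varphi_j''=(2\wp+e_j)\varphi_j$.

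**(F2)** $E=z^{-1}-\eta z+O(z^3)$ and $E'=-\wp-\eta$, where $\eta$ depends only on $\tau$.

**(F3)** Each theta function satisfies the heat equation $D\theta=\frac12\theta''$.

**(F4)** At $z=0$ one has $\theta_1'=\pi\theta_2\theta_3\theta_4$ and
$$e_3-e_2=\pi^2\theta_2^4,\qquad e_1-e_2=\pi^2\theta_3^4,\qquad e_1-e_3=\pi^2\theta_4^4.$$

Like [1], we also use the elliptic form of PVI [2, Theorem 1.4]. The substitution

$$X=\frac{\wp(u)-e_1}{e_2-e_1},\qquad t=\frac{e_3-e_1}{e_2-e_1}$$

turns PVI into

$$
(2\pi i)^2\frac{d^2u}{d\tau^2}=\sum_a\alpha_a\wp'(u+\omega_a),\qquad (\alpha_0,\dots,\alpha_3)=(\alpha,-\beta,\gamma,\tfrac12-\delta). \tag{1}
$$

Here $X$ determines $u$ up to sign and translation by $\Lambda$. The condition $X\neq0,1,t,\infty$ means $2u\notin\Lambda$.

### The two systems

Fix arbitrary complex constants $\kappa,\mu_0,\dots,\mu_3$ and put

$$
h=\frac\kappa2,\qquad \lambda=\mu_0+h,\qquad \nu_a=\frac12\Big(\mu_0+\sum_j\varepsilon_{aj}\mu_j\Big).
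$$

The linear map $\mu\mapsto\nu$ is an involution, so the $\nu_a$ are arbitrary too. Define $\tau$-dependent vectors $c$ and $b$ by

$$c=(\rho_1^2,\,-\rho_2^2,\,i\rho_3^2),\qquad b_j=-\mu_j/c_j .$$

Let $\tau=\tau_0+\pi i\kappa s$, and let an overdot denote $d/ds$. The two systems are

$$8\ddot u=\sum_a\nu_a^2\,\wp'(u+\omega_a),\qquad 2u\notin\Lambda, \tag{P}$$

$$\dot S=i(JS+b)\times S,\qquad S\in Q=\{S\in\mathbb C^3:S\cdot S=\lambda^2\}. \tag{G}$$

Solutions are understood as holomorphic germs.

For $\kappa\ne0$, (P) is (1) with $\alpha_a=\nu_a^2/(2\kappa^2)$, so it is the general PVI. For $\kappa=-1/\pi$, (G) is exactly $dS/d\tau=S\times(JS+b)$. For $\kappa=0$ the modulus is frozen, and the two systems are the $BC_1$ Calogero–Inozemtsev model and the autonomous gyrostat.

### The change of variables

Put

$$
n=(c_1\varphi_1,c_2\varphi_2,c_3\varphi_3),\qquad g=-b\cdot n=\sum_j\mu_j\varphi_j,\qquad f=g-hE.
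$$

For $z\notin\Lambda$ and $v\in\mathbb C$ define

$$\Phi(z,v)=\big(v-f(z)\big)\,n(z)+\lambda\,n'(z). \tag{2}$$

In components,

$$
\Phi_j=c_j\Big[\frac{v\,\Theta_j(z)+\frac\kappa2\Theta_j'(z)}{\rho_j\,\theta_1(z)}-\mu_0\varphi_k\varphi_l-g\,\varphi_j\Big].
$$

At $z=2u$, the three expressions in [1, (6.9)] are $(-\Phi_1,-\Phi_3,\Phi_2)$. So this is the same map, up to the numbering and signs of the axes. Our $\mu$ and $b$ are the $\tilde\nu$ and $\nu'$ of [1].

**Theorem 1.** *For all values of the constants the following hold.*

*(i) $\Phi\cdot\Phi=\lambda^2$ and $\Phi_v\times\Phi_z=i\Phi$. Hence $(z,v)$ are local coordinates on $Q$ wherever $\Phi\ne0$. The map $S=\Phi(2u,v)$ is Poisson: $\{v,u\}=1$ gives $\{S_k,S_l\}=2iS_j$.*

*(ii) If $u$ solves (P), then $S=\Phi(2u,2\dot u)$ solves (G). Conversely, if $S=\Phi(z(s),v(s))\ne0$ solves (G), then $v=\dot z$ and $u=z/2$ solves (P).*

For the global statement, let $c^a$ be the vector with components $\varepsilon_{aj}c_j$. Define four $\tau$-dependent lines by $L_a=-\lambda Jc^a+\mathbb Cc^a$.

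**Theorem 2.**

*(i) The nonzero values of $\Phi$ are exactly the points of $Q$ outside the four lines. Such a value determines $(z,v)$ up to the group generated by the maps sending $(z,v)$ to*
$$(-z,-v),\qquad (z+2,v),\qquad (z+2\tau,v+2\pi i\kappa).$$

*(ii) If $S=\Phi(2u,v)$ and $c\cdot S\ne0$, then*
$$\wp(u)=\frac{Jc\cdot S-\lambda}{c\cdot S}. \tag{3}$$

*(iii) A solution of (G) starting at a nonzero point of $L_a$ stays on $L_a$ if $\nu_a=0$, and leaves it at once if $\nu_a\ne0$.*

The three generators in (i) act on solutions by $u\mapsto-u,\ u+1,\ u+\tau$. They generate exactly the substitutions that preserve $X$. Thus, for $\kappa\lambda\neq0$, **$\Phi$ gives a bijection between solution germs of PVI and solution germs of (G) starting outside the four lines**. Part (iii) accounts for the remaining solutions of (G).

For any PVI one can arrange $\lambda\neq0$ by choosing the signs of the $\nu_a$, because $2\lambda=\kappa+\sum_a\nu_a$. If one takes $\lambda=0$ instead, the bijection holds after removing the one-parameter family $\dot z=f(z)$, which $\Phi$ sends to $S=0$.

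## 3. Proof of Theorem 1

Put $U=\mu_0^2\wp-2\mu_0g'+g^2$. We shall show that for **any** curve $(z(s),v(s))$, the vector $S=\Phi(z,v)$ satisfies

$$
\boxed{\ \dot S-i(JS+b)\times S=(\dot z-v)\,\Phi_z+\big(\dot v-\tfrac12U'(z)\big)\,\Phi_v\ } \tag{4}
$$

**Lemma 1.** *We have $n\times n'=in$ and*

$$
n\cdot n=n\cdot n'=0,\quad n'\cdot n'=1,\qquad n\cdot Jn=-1,\quad n\cdot Jn'=0,\quad n'\cdot Jn'=\wp .
$$

*Proof.* By (F4), the numbers $1/\rho_1,1/\rho_2,1/\rho_3$ are the values of $\pi\theta_3\theta_4,\ \pi\theta_2\theta_3,\ \pi\theta_2\theta_4$ at $0$. The rest of (F4) then gives

$$(e_k-e_l)c_kc_l=ic_j,\qquad\text{that is,}\qquad Jc\times c=ic. \tag{5}$$

By (F1) and (5),
$$(n\times n')_j=c_kc_l\varphi_j(\varphi_l^2-\varphi_k^2)=in_j.$$
In particular $n\cdot n=n\cdot n'=0$.

Multiplying two of the relations (5) gives $c_j^{-2}=(e_j-e_k)(e_j-e_l)$. Lagrange interpolation therefore reads

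$$\sum_jq(e_j)\,c_j^2\,(x-e_k)(x-e_l)=q(x)\qquad(\deg q\le2).$$

Taking $x=\wp$, with $q(x)=1$ and $q(x)=x$, gives $n'\cdot n'=1$ and $n'\cdot Jn'=\wp$. Comparing coefficients of $x^2$ gives

$$c\cdot c=c\cdot Jc=0,\qquad Jc\cdot Jc=1. \tag{6}$$

Hence $n\cdot Jn=\sum_je_jc_j^2(\wp-e_j)=-1$. Differentiating gives $n\cdot Jn'=0$. ∎

**Lemma 2.** *We have*
$$Dn=En'-E'n,\qquad Dg=(g'+Eg)',\qquad DE=\tfrac12(E'+E^2)'.$$

*Proof.* By (F3), $D\log\theta_1=\frac12(E'+E^2)$, which gives the last formula. Also by (F3), the quotient $r=\Theta_j/\theta_1=\rho_j\varphi_j$ satisfies

$$Dr=\tfrac12r''+Er'=(\wp+\tfrac12e_j)\,r+Er'.$$

Taking residues at $z=0$ gives

$$D\rho_j=(\eta-\tfrac12e_j)\rho_j. \tag{7}$$

Now $n_j$ is a constant multiple of $\rho_jr$, while $\varphi_j=r/\rho_j$. Therefore

$$
\begin{aligned}
Dn_j&=En_j'+(\wp+\eta)n_j=En_j'-E'n_j,\\
D\varphi_j&=E\varphi_j'+(\wp+e_j-\eta)\varphi_j=\varphi_j''+(E\varphi_j)'.
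\end{aligned}
$$

The formula for $g$ follows by linearity. ∎

**Lemma 3.** *With $z=2u$, equation (P) is $\ddot z=\frac12U'(z)$.*

*Proof.* Both $U(z)$ and $\sum_a\nu_a^2\wp(z/2+\omega_a)$ are $2\Lambda$-periodic, with poles only on $\Lambda$. At $z=2\omega_a+\xi$ we have $g=\xi^{-1}\sum_j\varepsilon_{aj}\mu_j+O(\xi)$, so both functions equal $4\nu_a^2\xi^{-2}+O(1)$. By Liouville's theorem their difference is independent of $z$. Thus $U'(2u)=\frac12\sum_a\nu_a^2\wp'(u+\omega_a)$. ∎

**Proof of (i).** Write

$$p=v-f,\qquad S=pn+\lambda n',\qquad T=pn'+\lambda n''.$$

In the variables $(p,z)$, the partial derivatives of $S$ are $n$ and $T$. In the variables $(v,z)$, they are $\Phi_v=n$ and $\Phi_z=T-f'n$.

Lemma 1 gives $S\cdot S=\lambda^2$. Differentiating $n\times n'=in$ gives $n\times n''=in'$, so

$$\Phi_v\times\Phi_z=n\times T=iS.$$

Where $S\neq0$, the quadric is smooth and $\Phi_v,\Phi_z$ are independent, so $(z,v)$ are local coordinates. Finally, $\{S_k,S_l\}=(\Phi_v\times2\Phi_z)_j=2iS_j$.

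**Proof of (ii).** The vector $\Omega=JS+b$ is the gradient of $H=\frac12S\cdot JS+b\cdot S$. By Lemma 1, in the variables $(p,z)$,

$$H=-\tfrac12p^2+\tfrac12\lambda^2\wp-pg-\lambda g'.$$

The chain rule gives $\Omega\cdot n=H_p$ and $\Omega\cdot T=H_z$. By the triple product formula,

$$
i\,\Omega\times S=\Omega\times(n\times T)=-H_pT+H_zn=(p+g)\,T+\big(\tfrac12\lambda^2\wp'-pg'-\lambda g''\big)\,n. \tag{8}
$$

The derivative $d/ds$ acts on explicit $\tau$-dependence as $hD$. Lemma 2 gives $Dn=En'-E'n$, and hence $Dn'=En''-E''n$. Therefore

$$
\dot S=(\dot z+hE)\,T+\big(\dot p-hpE'-h\lambda E''\big)\,n. \tag{9}
$$

Subtracting (8) from (9), we get

$$
\dot S-i\,\Omega\times S=(\dot z-v)\,T+\big(\dot p+pf'+\lambda f''-\tfrac12\lambda^2\wp'\big)\,n .
$$

Substitute $p=v-f$ and $\dot p=\dot v-f'\dot z-hDf$. The right side becomes $(\dot z-v)\Phi_z+(\dot v-W)\Phi_v$, where

$$W=hDf+ff'-\lambda f''+\tfrac12\lambda^2\wp'.$$

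By Lemma 2 and $E''=-\wp'$,

$$
hDf+ff'=\Big[h(g'+Eg)-\tfrac12h^2(E'+E^2)+\tfrac12(g-hE)^2\Big]'=\Big[\tfrac12g^2+hg'+\tfrac12h^2\wp\Big]'.
$$

Since $f''=(g'+h\wp)'$ and $\lambda-h=\mu_0$, we obtain

$$W=\tfrac12\Big[g^2-2(\lambda-h)g'+(\lambda-h)^2\wp\Big]'=\tfrac12U'.$$

This proves (4).

If $u$ solves (P) and $(z,v)=(2u,2\dot u)$, the right side of (4) vanishes by Lemma 3. So $S$ solves (G). Conversely, suppose $S\ne0$ solves (G). Then $\Phi_z$ and $\Phi_v$ are independent, so both coefficients in (4) vanish. By Lemma 3 this is (P). ∎

## 4. Proof of Theorem 2

Each $c^a$ satisfies (5) and (6), because $\varepsilon_{a1}\varepsilon_{a2}\varepsilon_{a3}=1$. In particular $L_a\subset Q$.

**(i)** For nonzero $S\in Q$ put

$$\ell(S)=\{m\in\mathbb C^3:m\times S=i\lambda m\}.$$

This is a line of null vectors. Indeed, if $\lambda\neq0$, the map $m\mapsto m\times S$ has simple eigenvalues $0,\pm i\lambda$, and the dot product of the defining equation with $m$ gives $m\cdot m=0$. If $\lambda=0$, then $\ell(S)=\mathbb CS$.

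By Lemma 1 and (5),

$$
\begin{aligned}
n(z)\in\ell(S)&\iff n\times(S-\lambda n')=0\iff S=\Phi(z,v)\text{ for a unique }v,\\
c^a\in\ell(S)&\iff c^a\times(S+\lambda Jc^a)=0\iff S\in L_a .
\end{aligned}
$$

It remains to list the null lines. Let $m\ne0$ be null, and put $d=-m\cdot Jm$. The conditions $m\cdot m=0$ and $m\cdot Jm=-d$ are two independent linear equations for the $m_j^2$. By (6), their general solution is

$$m_j^2=c_j^2(x-d\,e_j),\qquad x\in\mathbb C.$$

If $d=0$, then $m$ is proportional to one of the $c^a$.

If $d\neq0$, rescale $m$ so that $d=1$. This fixes $m$ up to sign. Choose $z$ with $\wp(z)=x$; then $m_j=\pm n_j(z)$. The substitutions $z\mapsto\pm z+2\omega_a$ realize all eight sign patterns, so we may take $m=n(z)$.

The vector $n(z)$ determines $\wp(z)$ and $\wp'(z)=-2\varphi_1\varphi_2\varphi_3$, and hence $z$ modulo $\Lambda$. A shift by $2\omega_j$ changes the signs of two components, and these cannot both vanish. So $n(z)$ determines $z$ modulo $2\Lambda$, and the line $\mathbb Cn(z)$ determines $z$ up to sign and $2\Lambda$.

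Finally, the three listed substitutions preserve $\Phi$. This holds because $n$ and $f$ are odd, $n$ is $2\Lambda$-periodic, $f(z+2)=f(z)$, and $f(z+2\tau)=f(z)+2\pi i\kappa$.

**(ii)** The classical duplication formula is

$$\varphi_j(2u)=\frac{(e_j-e_k)(e_j-e_l)-(\wp(u)-e_j)^2}{\wp'(u)}.$$

Since $4e_j^3=g_2e_j+g_3$, with $g_2,g_3$ the Weierstrass invariants, (6) gives $\sum_jc_j^2e_j^3=0$. Summing the duplication formula with weights $c_j^2$ and $e_jc_j^2$, we find

$$c\cdot n(2u)=\frac{2}{\wp'(u)},\qquad Jc\cdot n(2u)=\frac{2\wp(u)}{\wp'(u)}. \tag{10}$$

Thus $(Jc-\wp(u)c)\cdot n(2u)=0$. Differentiating in $u$ gives $(Jc-\wp(u)c)\cdot n'(2u)=1$. By (2), $(Jc-\wp(u)c)\cdot S=\lambda$, which is (3).

**(iii)** Write $m=c^a$, and take any curve $S=-\lambda Jm+y(s)m\ne0$ on $L_a$. The operator $\nabla=d/ds-i\,\Omega\times(\cdot)$ is a derivation of the cross product, and (G) says $\nabla S=0$. Applying $\nabla$ to $m\times S=i\lambda m$ gives

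$$m\times\nabla S=i\lambda\nabla m-(\nabla m)\times S.$$

Hence $\nabla S\in\mathbb Cm$ if and only if $\nabla m\in\ell(S)=\mathbb Cm$. By (6), this means that $\nabla m$ is orthogonal to both $m$ and $Jm$.

By (7), $\dot m=h(2\eta-J)m$. So (5) and (6) give $m\cdot\nabla m=0$ and

$$Jm\cdot\nabla m=-h-\Omega\cdot m=-h+\lambda+\sum_j\varepsilon_{aj}\mu_j=2\nu_a .$$

If $\nu_a\ne0$, no such curve solves (G). A nonzero holomorphic solution therefore meets $L_a$ only at isolated times.

If $\nu_a=0$, then $\nabla S=(\dot y-F(y,s))\,m$ with $F$ holomorphic. Solving $\dot y=F$ gives a solution on $L_a$ through any prescribed nonzero point of $L_a$. By uniqueness, it is the only solution of (G) through that point. ∎

## 5. An application and a check

Equation (G) depends on $\lambda$ only through $\lambda^2$. For $\kappa\neq0$, a generic gyrostat solution therefore gives two solutions of PVI, one for each sign of $\lambda$. By (3), they and their parameters are related by

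$$\wp(\tilde u)=\wp(u)+\frac{2\lambda}{c\cdot S},\qquad \nu_a\mapsto\nu_a-\lambda .$$

This recovers Okamoto's symmetry [11].

For example, take all $\mu_a=0$, so that $\lambda=h$. The solutions of (P) are Picard's, $u=A+B\tau$. Using (10) and $E(2u)=2E(u)+\wp''(u)/(2\wp'(u))$, we get $c\cdot S=4h\,(E(u)+2\pi iB)/\wp'(u)$. Hence

$$\wp(\tilde u)=\wp(u)+\frac{\wp'(u)}{2\,(E(u)+2\pi iB)}$$

defines a solution of (1) with all $\alpha_a=\frac18$. This is Hitchin's solution [12], which gives an independent check of the normalizations above.

## References

1. A. Levin, M. Olshanetsky, A. Zotov, *Painlevé VI, rigid tops and reflection equation*, Comm. Math. Phys. **268** (2006), 67–103; arXiv:math/0508058.
2. Yu. I. Manin, *Sixth Painlevé equation, universal elliptic curve, and mirror of $\mathbf P^2$*, Amer. Math. Soc. Transl. (2) **186** (1998), 131–151; arXiv:alg-geom/9605010.
3. A. Zotov, *Elliptic linear problem for Calogero–Inozemtsev model and Painlevé VI equation*, Lett. Math. Phys. **67** (2004), 153–165.
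4. A. Levin, M. Olshanetsky, A. Zotov, *Hitchin systems – symplectic Hecke correspondence and two-dimensional version*, Comm. Math. Phys. **236** (2003), 93–133.
5. A. Levin, M. Olshanetsky, A. Zotov, *Classification of isomonodromy problems on elliptic curves*, arXiv:1311.4498.
6. A. Levin, M. Olshanetsky, A. Zotov, *Noncommutative extensions of elliptic integrable Euler–Arnold tops and Painlevé VI equation*, arXiv:1603.06101.
7. A. Mostovskii, A. Zotov, *Classical elliptic $BC_1$ Ruijsenaars–van Diejen model: relation to Zhukovsky–Volterra gyrostat and 1-site classical XYZ model with boundaries*, arXiv:2601.06826.
8. E. Sklyanin, T. Takebe, *Separation of variables in the elliptic Gaudin model*, Comm. Math. Phys. **204** (1999), 17–38.
9. A. Turbiner, *The Heun operator as a Hamiltonian*, arXiv:1603.02053.
10. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
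11. K. Okamoto, *Studies on the Painlevé equations I: Sixth Painlevé equation $P_{VI}$*, Ann. Mat. Pura Appl. **146** (1987), 337–381.
12. N. Hitchin, *Twistor spaces, Einstein metrics and isomonodromic deformations*, J. Differential Geom. **42** (1995), 30–112.
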